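\documentclass[12pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hypdim}{\dim_{\mathrm{hyp}}}
\newcommand{\edim}{\operatorname{edim}_{\mathrm{hyp}}}
\newcommand{\PS}{\operatorname{PS}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cyl}[1]{\lVert \mathrm{D}#1\rVert}

\title[Eventual hyperbolic dimension of Poincar\'e functions]{The eventual hyperbolic dimension\\ of Poincar\'e functions}
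\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonlinear entire function, and let $L$ be a Poincar\'e function of $f$ at a repelling fixed point. We prove that, whenever $L$ has a bounded singular set, the eventual hyperbolic dimension of $L$ equals the hyperbolic dimension of $f$. This was known for topological Collet--Eckmann polynomials with connected Julia set. We remove the Collet--Eckmann condition and also allow $f$ to be transcendental.

The remaining hypothesis cannot be dropped: every polynomial with disconnected Julia set has, at each repelling fixed point, Poincar\'e functions of eventual hyperbolic dimension two.
\end{abstract}

\maketitle

\section{Introduction}

A basic quantity in the measurable dynamics of a holomorphic map is its \emph{hyperbolic dimension}, which measures the size of the sets on which the map is expanding. For a rational map, it is the smallest exponent of a conformal measure \cite{DU91,Prz99}. For an entire function, it is the Hausdorff dimension of the radial Julia set \cite{Rem09a}.

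In the transcendental case, expanding sets can lie arbitrarily close to the essential singularity. Controlling the dynamics there is a central step in the thermodynamic formalism of Urba\'nski and Zdunik \cite{UZ03} and of Mayer and Urba\'nski \cite{MU20}. DeZotti and Rempe-Gillen \cite{DR20} isolated the contribution of these sets as the \emph{eventual hyperbolic dimension}, and computed it for the Poincar\'e functions of a class of non-uniformly hyperbolic polynomials. In this article we compute it for every Poincar\'e function with bounded singular set. We also determine exactly for which polynomials the resulting formula holds for all Poincar\'e functions.

\subsection*{Poincar\'e functions}
Let $f$ be a nonlinear entire function with a fixed point $\xi_0$ of multiplier $\rho$, where $|\rho|>1$. A \emph{Poincar\'e function}, or \emph{lineariser}, of $f$ at $\xi_0$ is an entire function $L$ satisfying
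\begin{equation}\label{eq:schroeder}
 L(\rho z)=f(L(z)),\qquad L(0)=\xi_0,\qquad L'(0)\neq0 .
\end{equation}
If $L$ is one such function, then the others are
\[ L_\lambda(z):=L(\lambda z),\qquad \lambda\in\C^*. \]
The singular set of $L$ is the postsingular set of $f$ \cite[Proposition~4.2]{MP12}. So $L$ belongs to the \emph{Eremenko--Lyubich class} $\B$, of transcendental entire functions with bounded singular set, exactly when the postsingular set of $f$ is bounded. For a polynomial, this means that the Julia set is connected.

\subsection*{Hyperbolic sets and eventual hyperbolic dimension}
A compact set $K$ is \emph{hyperbolic} for an entire function $F$ if $F(K)\subset K$ and $|(F^n)'|>1$ on $K$ for some $n\geq1$. The hyperbolic dimension $\hypdim(F)$ is the supremum of the Hausdorff dimensions $\dim K$ of these sets.

\begin{defn}[Eventual hyperbolic dimension \cite{DR20}]
For an entire function $F$, set
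\[ \edim(F):=\lim_{R\to\infty}\sup\{\dim K\colon K\subset\{|z|\geq R\}\text{ is hyperbolic for }F\}. \]
\end{defn}

By \cite[Theorem~1.4]{DR20}, every Poincar\'e function $L$ of a nonlinear entire function $f$ satisfies
\begin{equation}\label{eq:lower}
 \edim(L)\geq\hypdim(f).
\end{equation}
The main result of that article \cite[Theorem~1.2]{DR20} states that equality holds when $f$ is a polynomial that has connected Julia set and satisfies the \emph{topological Collet--Eckmann} (TCE) condition. Mayer and Urba\'nski \cite{MU20} obtained this independently.

\subsection*{Linearisers in the Eremenko--Lyubich class}
Our main result shows that equality holds for all linearisers in $\B$.

\begin{thm}[Linearisers with bounded singular set]\label{thm:main}
Let $f$ be a nonlinear entire function with bounded postsingular set, and let $L$ be a Poincar\'e function of $f$. Then
\[ \edim(L)=\hypdim(f). \]
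In particular, this holds for every polynomial of degree at least $2$ with connected Julia set.
\end{thm}

Nothing is assumed about the recurrence of the critical points or about the topology of the Julia set beyond connectedness. The theorem applies to polynomials with neutral cycles and to infinitely renormalisable ones, none of which are TCE. For example, the Feigenbaum polynomials of Avila and Lyubich \cite{AL22} have Julia sets of positive area but hyperbolic dimension less than $2$. Their linearisers therefore satisfy $\edim(L)<2$.

An entire function is of \emph{disjoint type} if it is hyperbolic with connected Fatou set. In \cite{DR20}, disjoint-type linearisers of TCE polynomials with connected Julia set are shown to have hyperbolic dimension less than $2$. We obtain a necessary and sufficient condition.

\begin{cor}[Linearisers of disjoint type]\label{cor:disjoint}
Let $f$ and $L$ be as in Theorem~\ref{thm:main}. Then $\hypdim(L_\lambda)\to\hypdim(f)$ as $\lambda\to0$. If $L$ is of disjoint type, then $\hypdim(L)<2$ if and only if $\hypdim(f)<2$.
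\end{cor}

\subsection*{Linearisers outside the Eremenko--Lyubich class}
In view of \eqref{eq:lower} and Theorem~\ref{thm:main}, one might expect equality for all linearisers. This is false.

\begin{thm}[Disconnected Julia sets]\label{thm:disconnected}
Let $P$ be a polynomial with disconnected Julia set, and let $L$ be a Poincar\'e function of $P$. Then there is a non-empty open set $W\subset\C^*$ such that
\[ \edim(L_\lambda)=2 \]
for a residual set of $\lambda\in W$. If the filled Julia set of $P$ has empty interior, then $W$ can be chosen dense in $\C^*$.
\end{thm}

For instance, the hyperbolic dimension of $z^2+c$ tends to $0$ as $c\to\infty$, while a generic lineariser of such a map has eventual hyperbolic dimension $2$. Theorems~\ref{thm:main} and~\ref{thm:disconnected}, together with \eqref{eq:lower}, give the following characterisation.

\begin{cor}[Characterisation of equality]
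Let $P$ be a polynomial of degree at least $2$ with a repelling fixed point $\xi_0$. Then $\edim(L)=\hypdim(P)$ for every Poincar\'e function $L$ at $\xi_0$ if and only if $J(P)$ is connected or $\hypdim(P)=2$.
\end{cor}

\subsection*{Poincar\'e series and earlier work}
Let $P$ be a polynomial with connected Julia set, let $w$ belong to its basin of infinity, and set
\[ Z_n(t,w):=\sum_{z\in P^{-n}(w)}|(P^n)'(z)|^{-t}. \]
The earlier proofs bound the partition function of $L$, which comes down to the convergence of the \emph{Poincar\'e series} $\sum_n Z_n(t,w)$ for $t>\hypdim(P)$. For TCE maps, the terms of this series decay exponentially. In general, the theory of the pressure function shows only that they do not grow exponentially \cite{Prz99,PRS04}. Convergence is known under weak hyperbolicity assumptions \cite{GS09,RS14}, and for a class of maps that includes the Feigenbaum polynomials \cite{AL08}. Whether it always holds is a question that appears in \cite{AL08}, and to our knowledge it is still open.

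We do not settle this question. Instead, we give the preimages under $L$ the weight $(\log|z|)^{1-t}$. This reduces Theorem~\ref{thm:main}, for polynomials, to the following weaker statement, which holds without further assumptions.

\begin{thm}[Growth of the Poincar\'e series]\label{thm:series}
Let $P$ be a polynomial of degree at least $2$ with connected Julia set, let $w$ belong to its basin of infinity, and set $t_0:=\hypdim(P)$. Then $t_0\geq1$ and, for all $t>t_0$ and $\eps>0$,
\[ \sum_{n=0}^N Z_n(t,w)=O(N^{t_0-1+\eps})\qquad(N\to\infty). \]
In particular, $\sum_{n\geq1}n^{1-t}Z_n(t,w)<\infty$ for all $t>t_0$.
\end{thm}

The idea of the proof is as follows. The hyperbolic dimension controls those preimages along which a fixed disc, centred in the Julia set, pulls back univalently. Given an arbitrary preimage of order $n\leq N$, we consider the $d^k$ preimages of order $n+k$ that lie below it in the B\"ottcher coordinate. Here $d=\deg P$, and $d^k$ is a large multiple of $N$. Most of them are of the univalent kind. By harmonicity, passing to them costs little more than a factor $N^{t-1}$, and the weight $n^{1-t}$ compensates for exactly this factor.

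Our count of non-univalent branches is a local version of the classical one of Lyubich \cite{Lyu83} and of Freire, Lopes and Ma\~n\'e \cite{FLM83}. Lemma~\ref{lem:bloch} is a standard property of Bloch functions; compare \cite{Mak90}. The rescaling used for Theorem~\ref{thm:disconnected} is modelled on McMullen's proof of the universality of the Mandelbrot set \cite{McM00}. We make no claim about transcendental functions $f$ with unbounded postsingular set.

\section{Notation and preliminaries}

We write $D(z,r)$ for the open disc of radius $r$ around $z$. If $B=D(z,r)$, then $kB:=D(z,kr)$. The Julia set, the singular set and the postsingular set of $f$ are $J(f)$, $S(f)$ and $\PS(f)=\overline{\bigcup_{n\geq0}f^n(S(f))}$. The norm of the derivative in the cylindrical metric is
\[ \cyl{F(z)}:=\Bigl|\frac{zF'(z)}{F(z)}\Bigr| . \]
The letter $C$ denotes positive constants that may change from line to line, and $a\asymp b$ means that $C^{-1}b\leq a\leq Cb$.

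A point is \emph{exceptional} for a nonlinear entire function $f$ if its backward orbit is finite. There is at most one such point in $\C$, and for a polynomial it is a superattracting fixed point. We use the \emph{blowing-up property}: if an open set $U$ meets $J(f)$, and the compact set $E\subset\C$ contains no exceptional point, then $E\subset f^n(U)$ for all large $n$. See \cite{Ber93} for background.

\subsection*{Hyperbolic sets}
The first two lemmas are standard.

\begin{lem}[Iterated function systems]\label{lem:ifs}
Let $B$ be a disc, and let $\phi_1,\dots,\phi_N\colon 2B\to B$ be inverse branches of iterates of $f$, possibly of different orders. Suppose that their images are pairwise disjoint and that $|\phi_i'|\geq\kappa>0$ on $B$. Then $N\leq\kappa^{-\hypdim(f)}$.
\end{lem}
\begin{proof}
The maps contract the hyperbolic metric of $2B$ uniformly. So they form a conformal iterated function system, and $\kappa<1$. By Bowen's formula \cite{PU10}, the limit set $\Lambda$ satisfies $N\kappa^{\dim\Lambda}\leq1$. The forward orbit of $\Lambda$ is a hyperbolic set for $f$.
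\end{proof}

\begin{lem}[Persistence; see {\cite[\S1]{Shi98}}]\label{lem:persist}
Let $K$ be a hyperbolic set for $g$, and let $g_j$ be holomorphic maps converging to $g$ uniformly on a neighbourhood of $K$. Then, for large $j$, the map $g_j$ has a hyperbolic set $K_j$, such that $K_j\to K$ in the Hausdorff metric and $\dim K_j\to\dim K$.
\end{lem}

The next theorem is due to Shishikura \cite{Shi98}; for degrees $\nu>2$, see also \cite{McM00}.

\begin{thm}[Unicritical polynomials]\label{thm:shishikura}
For every $\nu\geq2$, we have $\sup_{a\in\C}\hypdim(z\mapsto z^\nu+a)=2$.
\end{thm}

Our upper bounds come from a weighted version of \cite[Lemma~3.3]{DR20}.

\begin{lem}[Weighted partition functions]\label{lem:weight}
Let $F$ be entire, let $t,R>0$, and let $h$ be a positive continuous function on $\{|z|\geq R\}$. Suppose that
\begin{equation}\label{eq:weight}
 \sum_{z\in F^{-1}(w),\ |z|\geq R}\cyl{F(z)}^{-t}\,h(z)\leq\frac{h(w)}2\qquad\text{whenever }|w|\geq R .
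\end{equation}
Then every hyperbolic set $K\subset\{|z|\geq2R\}$ of $F$ satisfies $\dim K\leq t$.
\end{lem}
\begin{proof}
Since $F$ is expanding on $K$, there is $\eps>0$ with the following property. For all $z\in K$ and $n\geq0$, the branch $\phi$ of $F^{-n}$ that takes $F^n(z)$ to $z$ is defined on $D(F^n(z),4\eps)$ and takes values in $D(z,R)$. Cover $K$ by finitely many discs $D(w_i,\eps)$ with $w_i\in K$.

If $F^n(z)\in D(w_i,\eps)$, then $\phi$ is defined on $D(w_i,2\eps)$, and it is determined there by the point $\zeta=\phi(w_i)$. The points $\zeta,F(\zeta),\dots,F^n(\zeta)$ lie in the closed $R$-neighbourhood of $K$, which is a compact subset of $\{|z|\geq R\}$. By Koebe's distortion theorem, $\phi(D(w_i,\eps))$ has diameter at most $C\cyl{F^n(\zeta)}^{-1}$. For each $n$, these sets cover $K$. Applying \eqref{eq:weight} $n$ times shows that the $t$-th powers of their diameters sum to at most $C2^{-n}$.
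\end{proof}

\subsection*{The Eremenko--Lyubich class}
We need the following result of Mayer and Urba\'nski \cite[Theorem~4.1]{MU20}.

\begin{thm}[Vanishing of partition functions]\label{thm:MU}
Let $F\in\B$ and $s>0$. Suppose that the sum $\sum_{z\in F^{-1}(w)}\cyl{F(z)}^{-t}$ is finite for all $t>s$ at some point $w$ whose modulus exceeds $|F(0)|$ and $\max_{v\in S(F)}|v|$. Then, for all $t>s$, this sum tends to zero as $w\to\infty$.
\end{thm}

\section{Univalent inverse branches}\label{sec:univalent}

In this section, $f$ is any nonlinear entire function and $t_0:=\hypdim(f)$. Fix a disc $B=D(x,r)$ with $x\in J(f)$. Let $\G_n$ be the set of holomorphic maps $g\colon4B\to\C$ with $f^n\circ g=\mathrm{id}$, and set $\G:=\bigcup_{n\geq0}\G_n$. These maps are univalent, and distinct elements of $\G_n$ have disjoint images.

We show that the Poincar\'e series converges for $t>t_0$ when it is restricted to $\G$. For rational maps, this can also be deduced from the existence of a $t_0$-conformal measure. Our argument applies to transcendental functions as well. It starts from the usual shrinking lemma.

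\begin{lem}[Shrinking]\label{lem:shrink}
Let $M,\kappa>0$. Then only finitely many $g\in\G$ satisfy both $|g(x)|\leq M$ and $|g'(x)|\geq\kappa$.
\end{lem}
\begin{proof}
Each $\G_n$ contains only finitely many such maps. If the claim fails, there are such maps $g_k\in\G_{n_k}$ with $n_k\to\infty$ and $g_k(x)\to y\in J(f)$. By Koebe's $1/4$-theorem, $g_k(4B)\supset D(g_k(x),\kappa r)$. So $f^{n_k}$ maps a fixed neighbourhood of $y$ into $4B$ for all large $k$. This contradicts the blowing-up property.
\end{proof}

\begin{prop}[Summability of univalent branches]\label{prop:univalent}
Let $E\subset J(f)$ be a compact set containing no exceptional point. Then
\[ \sum_{g\in\G,\ g(x)\in E}|g'(x)|^t<\infty\qquad\text{for all }t>t_0 . \]
\end{prop}
\begin{proof}
By compactness, it suffices to prove the claim with $E$ replaced by a small neighbourhood $U$ of a given point $y\in E$. Choose $p\geq1$ and $y'\in B$ with $f^p(y')=y$. There are a disc $V$ centred at $y$ and a neighbourhood $V'\subset B$ of $y'$ such that
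\[ f^p\colon V'\setminus\{y'\}\to V\setminus\{y\} \]
is a covering map. Let $U:=\frac12V$ and
\[ \F_m:=\{g\in\G\colon g(x)\in U,\ e^{-m-1}<|g'(x)|\leq e^{-m}\}. \]
By Lemma~\ref{lem:shrink}, it is enough to show that $\#\F_m=O(e^{mt_0})$ as $m\to\infty$.

Suppose that $g\in\G_n$ and $\tilde g\in\G_{\tilde n}$ are distinct elements of $\F_m$ with $n\leq\tilde n$, and that $g(z)=\tilde g(\tilde z)$ for some $z,\tilde z\in2B$. Then $n<\tilde n$, and $\chi:=f^n\circ\tilde g\in\G_{\tilde n-n}$ satisfies
\[ \chi(\tilde z)=z,\qquad \chi'(\tilde z)=\tilde g'(\tilde z)/g'(z). \]
By Koebe's distortion theorem, $|\chi'|\asymp1$ on $2B$, and so $|\chi(x)|\leq C$. The constants do not depend on $m$, $g$ or $\tilde g$. By Lemma~\ref{lem:shrink}, there is an integer $q$, independent of $m$, such that $\tilde n-n<q$.

Now split $\F_m$ into $q$ classes according to the order of the branch modulo $q$. Within each class, the sets $g(2B)$ are pairwise disjoint. For large $m$ they all lie in $V$, and at most one in each class contains $y$. Each of the remaining branches lifts to a map $\phi_g\colon2B\to V'$ with $f^p\circ\phi_g=g$. Within a class, these lifts have pairwise disjoint images. Since $(f^p)'$ is bounded on $B$, they satisfy $|\phi_g'|\geq C^{-1}e^{-m}$. Lemma~\ref{lem:ifs} now gives $\#\F_m\leq q\bigl(1+(Ce^m)^{t_0}\bigr)$.
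\end{proof}

\section{Poincar\'e series of polynomials}\label{sec:series}

In this section, $P$ is a polynomial of degree $d\geq2$ with connected Julia set, $\Omega\subset\C$ is its basin of infinity, and $t_0:=\hypdim(P)$. No iterate of $P$ has a critical value in $\Omega$. Hence, by Koebe's theorem,
\begin{equation}\label{eq:basepoint}
 Z_n(t,w)\asymp Z_n(t,w')
\end{equation}
uniformly in $n$, for $w$ and $w'$ in any given compact subset of $\Omega$.

Let $\Phi\colon\{|\zeta|>1\}\to\Omega$ be a conformal isomorphism with $P(\Phi(\zeta))=\Phi(\zeta^d)$, and set $\psi(s):=\Phi(e^s)$ for $\re s>0$. Then $P^n(\psi(s))=\psi(d^ns)$, and so
\begin{equation}\label{eq:derivative}
 |(P^n)'(\psi(s))|=d^n\,\frac{|\psi'(d^ns)|}{|\psi'(s)|}.
\end{equation}
The function $u:=\log|\psi'|$ is harmonic and $2\pi i$-periodic. As $\psi$ is univalent on $D(s,\min(\re s,\pi))$, Bieberbach's inequality gives
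\begin{equation}\label{eq:gradient}
 |\nabla u(s)|=\Bigl|\frac{\psi''(s)}{\psi'(s)}\Bigr|\leq\frac8{\re s}\qquad(0<\re s\leq2\pi).
\end{equation}

\begin{lem}[Averages over intervals]\label{lem:bloch}
Let $I\subset\mathbb R$ be an interval of length $\ell\leq2\pi$, let $\theta_*\in I$, and set $u_*:=u(\ell+i\theta_*)$. If $0<y\leq\ell$, then
\begin{align}
 |u(y+i\theta)-u_*|&\leq8\log(\ell/y)+8\qquad\text{for all }\theta\in I,\label{eq:pointwise}\\
 \Bigl|\frac1\ell\int_Iu(y+i\theta)\,d\theta-u_*\Bigr|&\leq32.\label{eq:mean}
\end{align}
\end{lem}
\begin{proof}
For \eqref{eq:pointwise}, integrate \eqref{eq:gradient} from $y+i\theta$ to $\ell+i\theta$, and from there to $\ell+i\theta_*$.

Let $A(y)$ denote the average in \eqref{eq:mean}. By \eqref{eq:gradient}, we have $|A(\ell)-u_*|\leq8$ and $|A'(\ell)|\leq8/\ell$. Since $u$ is harmonic,
\[ |A''(y)|=\frac1\ell\Bigl|\int_I\partial_\theta^2u(y+i\theta)\,d\theta\Bigr|\leq\frac{16}{\ell y}. \]
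Taylor's formula gives $|A(y)-A(\ell)|\leq8+\int_y^\ell(v-y)\frac{16}{\ell v}\,dv\leq24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Fix $t>t_0$ and an integer $m\geq3$, and set $\eta:=2d^{1-m}\leq1/2$. Choose a disc $B$, centred in $J(P)$, such that $4B$ contains no critical value of $P^m$. Let $\G_n$ be defined as in Section~\ref{sec:univalent}. Since $J(P)=\partial\Omega$, there is a point $w_0=\psi(s_0)\in B$ with $s_0=\sigma+i\theta_0$, where $0<\sigma\leq1$ and $0\leq\theta_0<2\pi$. The constants $C$ below may depend on all these choices, but not on $n$, $k$, $a$ or $j$.

For $n\geq0$ and $j\in\Z$, define
\[ s_{n,j}:=\frac{s_0+2\pi ij}{d^n},\qquad z_{n,j}:=\psi(s_{n,j}),\qquad r_{n,j}:=d^{-n}e^{u(s_{n,j})}. \]
The points $z_{n,j}$ with $0\leq j<d^n$ are the preimages of $w_0$ under $P^n$. The point $z_{n,j}$ depends only on $j$ modulo $d^n$, and $P(z_{n+1,j})=z_{n,j}$. By \eqref{eq:derivative}, $r_{n,j}=|\psi'(s_0)|\cdot|(P^n)'(z_{n,j})|^{-1}$.

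Call $(n,j)$ \emph{good} if $g(w_0)=z_{n,j}$ for some $g\in\G_n$, and \emph{bad} otherwise. By Proposition~\ref{prop:univalent}, with $E=J(P)$, and Koebe's theorem,
\begin{equation}\label{eq:goodsum}
 \sum_{n\geq0}\ \sum_{\substack{0\leq j<d^n\\ (n,j)\text{ good}}}r_{n,j}^t<\infty .
\end{equation}
Now let $k\geq m$, $0\leq n\leq d^{k-m}$ and $0\leq a<d^n$. Consider the block
\[ \mathcal I:=\{j\in\Z\colon ad^k\leq j<(a+1)d^k\}, \]
and let $\mathcal I_{\rm g}$ consist of those $j\in\mathcal I$ for which $(n+k,j)$ is good.

\begin{claim}\label{claim:count}
$\#(\mathcal I\setminus\mathcal I_{\rm g})\leq\eta d^k$.
\end{claim}

By the choice of $B$, every pair $(m,j)$ is good. So if $(n+k,j)$ is bad, there is $l$ with $m\leq l<n+k$ such that $(l,j)$ is good and $(l+1,j)$ is bad. Let $g\in\G_l$ be the branch with $g(w_0)=z_{l,j}$. The simply connected domain $g(4B)$ must contain a critical value of $P$, as otherwise $(l+1,j)$ would be good.

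The elements of $\G_l$ have disjoint images, and $P$ has at most $d-1$ critical values. Hence, for each $l$, this confines $j$ to at most $d-1$ residue classes modulo $d^l$. Such a class has $d^{k-l}$ members in $\mathcal I$ if $l\leq k$, and at most one if $l>k$. Therefore
\[ \#(\mathcal I\setminus\mathcal I_{\rm g})\leq(d-1)\Bigl(\sum_{l=m}^kd^{k-l}+n\Bigr)\leq d^{k-m+1}+dn\leq\eta d^k , \]
which proves the claim.

\begin{claim}\label{claim:weight}
$\displaystyle r_{n,a}^t\leq C\,d^{k(t-1+16\eta t)}\sum_{j\in\mathcal I_{\rm g}}r_{n+k,j}^t$.
\end{claim}

Set $X_j:=u(s_{n+k,j})-u(s_{n,a})$ for $j\in\mathcal I$. The interval $I:=2\pi d^{-n}[a,a+1]$ has length $\ell=2\pi d^{-n}$ and contains $\im s_{n,a}$. It is divided into the $d^k$ intervals $I_j:=2\pi d^{-n-k}[j,j+1]$, $j\in\mathcal I$. We have $s_{n+k,j}\in y+iI_j$, where $y:=\sigma d^{-n-k}$.

Apply Lemma~\ref{lem:bloch} to $I$. By \eqref{eq:pointwise}, we have $|u(s_{n,a})-u_*|\leq C$ and
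\[ X_j\leq8k\log d+C\qquad(j\in\mathcal I). \]
By \eqref{eq:gradient}, $u$ varies by at most $16\pi/\sigma$ on each segment $y+iI_j$. So \eqref{eq:mean} yields
\[ \sum_{j\in\mathcal I}X_j\geq-Cd^k . \]
We remove the bad indices from this sum using Claim~\ref{claim:count}. As $\#\mathcal I_{\rm g}\geq d^k/2$, we obtain
\[ \frac1{\#\mathcal I_{\rm g}}\sum_{j\in\mathcal I_{\rm g}}X_j\geq-16\eta k\log d-C . \]
By Jensen's inequality, $\sum_{j\in\mathcal I_{\rm g}}e^{tX_j}\geq C^{-1}d^{k(1-16\eta t)}$. Since $r_{n+k,j}=d^{-k}e^{X_j}r_{n,a}$, the claim follows.

\medskip
Keep $k$ fixed, and sum the inequality of Claim~\ref{claim:weight} over all $a$ and all $n\leq d^{k-m}$. Each good pair occurs at most once on the right. So, by \eqref{eq:goodsum},
\[ \sum_{0\leq n\leq d^{k-m}}Z_n(t,w_0)\leq C\,d^{k(t-1+16\eta t)}\qquad\text{for all }k\geq m. \]
The left-hand side is at least $Z_0=1$, so the exponent is non-negative. As $\eta\to0$ when $m\to\infty$, and $t>t_0$ was arbitrary, we conclude that $t_0\geq1$. Moreover, by \eqref{eq:basepoint},
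\begin{equation}\label{eq:growth}
 \sum_{n=0}^NZ_n(t,w)=O(N^{t-1+\eps})\qquad\text{for all }t>t_0,\ \eps>0,\ w\in\Omega .
\end{equation}

The branches of $P^{-n}$ on a small disc around $w$ are uniformly bounded, and hence so are their derivatives at $w$. Thus $Z_n(t,w)\leq CZ_n(t',w)$ whenever $t_0<t'<t$. Applying \eqref{eq:growth} with $t'$ close to $t_0$ gives the bound stated in the theorem. Finally, if $\eps<t-t_0$, then
\[ \sum_{n\geq1}n^{1-t}Z_n(t,w)\leq C\sum_{l\geq0}2^{l(1-t)}\,2^{l(t_0-1+\eps)}<\infty . \qedhere \]
\end{proof}

\section{An upper bound}

Theorem~\ref{thm:main} and Corollary~\ref{cor:disjoint} will follow from the next result.

\begin{prop}[Weights for linearisers]\label{prop:weights}
Let $f$ and $L$ be as in Theorem~\ref{thm:main}, and let $t>\hypdim(f)$. Set $h(z):=1$ if $f$ is transcendental, and $h(z):=(\log|z|)^{1-t}$ if $f$ is a polynomial. If $R$ is sufficiently large, then \eqref{eq:weight} holds for $F=L_\lambda$ whenever $0<|\lambda|\leq1$.
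\end{prop}
\begin{proof}
The preimages of $w$ under $L_\lambda$ are the points $z/\lambda$ with $L(z)=w$, and $\cyl{L_\lambda(z/\lambda)}=\cyl{L(z)}$. So we must show that, for $|w|\geq R$,
\begin{equation}\label{eq:goal}
 \sum_{z\in L^{-1}(w),\ |z/\lambda|\geq R}\cyl{L(z)}^{-t}\,h(z/\lambda)\leq\frac{h(w)}2 .
\end{equation}

We describe the preimages as in \cite[Observation~4.3]{DR20}. Choose $r_0\in(0,1)$ such that $L$ is univalent near $D_0:=\overline{D(0,|\rho|r_0)}$. Set
\[ A_0:=\{r_0\leq|z|<|\rho|r_0\},\qquad A:=L(\overline{A_0}). \]
By decreasing $r_0$, we may assume that $A$ contains no exceptional point of $f$.

Let $w\neq0$ lie outside $L(D_0)\cup\PS(f)$. Each $z\in L^{-1}(w)$ belongs to $\rho^nA_0$ for a unique $n\geq1$. It is determined by $n$ and the point $\zeta:=L(z/\rho^n)\in f^{-n}(w)\cap A$. Differentiating $L(z)=f^n(L(z/\rho^n))$ shows that $\cyl{L(z)}\asymp|(f^n)'(\zeta)|/|w|$. Therefore
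\begin{equation}\label{eq:level}
 \sum_{z\in L^{-1}(w)\cap\rho^nA_0}\cyl{L(z)}^{-t}\leq C|w|^t\sum_{\zeta\in f^{-n}(w)\cap A}|(f^n)'(\zeta)|^{-t},
\end{equation}
with $C$ independent of $n$ and $w$.

\medskip
\emph{The transcendental case.} Here $J(f)$ is unbounded. So we can choose $x\in J(f)$ whose modulus exceeds that of every point in $L(D_0)\cup\PS(f)$. Let $B$ be a disc centred at $x$ such that $4B\cap\PS(f)=\emptyset$. Then every point of $f^{-n}(x)$ has the form $g(x)$ with $g\in\G_n$.

Apply Proposition~\ref{prop:univalent} with $E=A\cap J(f)$, and sum \eqref{eq:level} over $n$. We see that $\sum_{z\in L^{-1}(x)}\cyl{L(z)}^{-t}$ is finite for every $t>\hypdim(f)$. By Theorem~\ref{thm:MU}, the corresponding sum at $w$ tends to zero as $w\to\infty$. This proves \eqref{eq:goal}.

\medskip
\emph{The polynomial case.} Write $f=P$ and use the notation of Section~\ref{sec:series}. Note that $t>1$ by Theorem~\ref{thm:series}. As $L(0)\in J(P)$, we may assume that $r_0$ is so small that $A$ is disjoint from $\psi(\{\re s\geq1\})$. Fix a point $w_1\in\Omega$.

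Let $R$ be large and $|w|\geq R$. Write $w=\psi(s)$, and choose $k$ with $d^k\leq\re s<d^{k+1}$. Then $d^k\asymp\log|w|$ and $|\psi'(s)|\asymp|w|$. For $n<k$, the set $P^{-n}(w)\cap A$ is empty. The $d^k$ points $\zeta\in P^{-k}(w)$ lie in the compact set $\psi(\{1\leq\re s\leq d\})\subset\Omega$, and they satisfy $|(P^k)'(\zeta)|\asymp d^k|w|$ by \eqref{eq:derivative}. So, by the chain rule and \eqref{eq:basepoint}, for all $l\geq0$ we have
\begin{equation}\label{eq:shift}
 |w|^tZ_{k+l}(t,w)\leq Cd^{k(1-t)}Z_l(t,w_1)\leq Ch(w)Z_l(t,w_1).
\end{equation}

Suppose that $z\in\rho^{k+l}A_0$ and $|z/\lambda|\geq R$. Since $|\lambda|\leq1$, and provided that $R\geq r_0^{-2}$, we have
\[ \log|z/\lambda|\geq\max\bigl(\log R,\ l\log|\rho|+\log r_0\bigr)\geq C^{-1}(\log R+l). \]
Thus $h(z/\lambda)\leq C(\log R+l)^{1-t}$. By \eqref{eq:level} and \eqref{eq:shift}, the left-hand side of \eqref{eq:goal} is at most
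\[ Ch(w)\sum_{l\geq0}(\log R+l)^{1-t}Z_l(t,w_1), \]
where $C$ does not depend on $R$, $w$ or $\lambda$. By Theorem~\ref{thm:series} and dominated convergence, the last sum tends to zero as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:weights} and Lemma~\ref{lem:weight}, we have $\edim(L)\leq t$ for every $t>\hypdim(f)$. The opposite inequality is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disjoint}]
Let $t>\hypdim(f)$. Choose $R$ as in Proposition~\ref{prop:weights}, and so large that $D(0,R)$ contains $\xi_0$ and $S(L)$. For small $\lambda$, the function $L_\lambda$ maps $\overline{D(0,2R)}$ into $D(0,R)$. Then $L_\lambda$ is of disjoint type, and its hyperbolic sets lie outside $D(0,2R)$. By \eqref{eq:lower} and Lemma~\ref{lem:weight},
\[ \hypdim(f)\leq\hypdim(L_\lambda)\leq t . \]
This proves the first claim.

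Now let $L$ be of disjoint type. If $\hypdim(f)=2$, then $\hypdim(L)=2$ by \eqref{eq:lower}. Otherwise, choose $\lambda$ such that $L_\lambda$ is of disjoint type and $\hypdim(L_\lambda)<2$. We conclude as in \cite[Corollary~3.4]{DR20}. By \cite[Theorem~3.1]{Rem09b}, a quasiconformal map of the plane conjugates $L_\lambda$ and $L$ on their Julia sets. It identifies their hyperbolic sets, which are just the compact invariant subsets of the Julia sets. A quasiconformal map takes sets whose dimensions are bounded away from $2$ to sets with the same property \cite[Theorem~12]{GV73}. So $\hypdim(L)<2$.
\end{proof}

\section{Polynomials with disconnected Julia set}

Let $P$ be a polynomial of degree $d$ with disconnected Julia set, and let $L$ be a Poincar\'e function of $P$. We work with
\[ F_\lambda:=\lambda L. \]
This map is conjugate to $L_\lambda$ by $z\mapsto\lambda z$, so it has the same eventual hyperbolic dimension. An escaping critical orbit of $P$ gives $L$ a sequence of critical values tending to infinity. We use these to find copies of arbitrary unicritical polynomials near infinity.

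\begin{prop}[Renormalisation near infinity]\label{prop:renorm}
There are an integer $\nu\geq2$ and a non-empty open set $W\subset\C^*$, which is dense if the filled Julia set of $P$ has empty interior, with the following property.

For a dense set of $\lambda_0\in W$ and every $a\in\C$, there are parameters $\lambda_j\to\lambda_0$ and univalent maps $H_j$, defined on discs that exhaust $\C$, such that
\[ H_j(\zeta)\to\infty,\qquad F_{\lambda_j}(H_j(\zeta))\to\infty,\qquad H_j^{-1}\circ F_{\lambda_j}^2\circ H_j(\zeta)\to\zeta^\nu+a \]
locally uniformly in $\zeta\in\C$.
\end{prop}
\begin{proof}
Let $\Omega$ be the basin of infinity, and let $G=\lim d^{-n}\log|P^n|$ be its Green function. The limit is locally uniform, and $G$ is positive, harmonic and non-constant on $\Omega$.

\medskip
\emph{The critical orbit.} Let $c$ be a critical point in $\Omega$ at which $G$ is smallest. Then $G\geq dG(c)$ on $\PS(P)\cap\Omega$. So there is a disc $\Delta=D(c,\eps)$ whose closure lies in $\Omega$ and is disjoint from $\PS(P)=S(L)$.

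Set $v_j:=P^j(c)$. For large $j$, let $p_j$ be the branch of $\log(P^j/v_j)$ on $\Delta$ that vanishes at $c$. Then $d^{-j}p_j$ converges locally uniformly to a non-constant function. Since $P^j(\Delta)$ contains no critical point of $P$ for large $j$, the zeros of $p_j'$ and their multiplicities are eventually independent of $j$. By Hurwitz's theorem, the limit function has the same local degree $\nu\geq2$ at $c$ as $p_j$. Hence
\begin{equation}\label{eq:critical}
 P^j(c+\xi)=v_j\exp\bigl(\alpha_j\xi^\nu(1+O(\xi))\bigr),\qquad\alpha_j\to\infty,
\end{equation}
as $\xi\to0$, uniformly in $j$.

Write $v_j=\rho^{n_j}y_j$ with $n_j\in\Z$ and $1\leq|y_j|<|\rho|$. Then $n_j\asymp d^j$ for large $j$. From now on, we restrict $j$ to a subsequence along which $y_j$ converges to a limit $y$. Define
\[ W:=\{\lambda\in\C^*\colon L(\lambda y)\in\Omega\}. \]
This set is open and non-empty. As $L$ is an open map, $W$ is dense if $\Omega$ is dense.

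\medskip
\emph{Preimages of $c$.} The set $L^{-1}(J(P))$ is invariant under multiplication by $\rho^{\pm1}$ and contains non-zero points. So it meets the annulus $A':=\{1<|z|<|\rho|^2\}$. By the blowing-up property, $c\in P^n(L(A'))=L(\rho^nA')$ for all large $n$. Consequently, every complex number with large real part lies within a uniformly bounded distance of a logarithm of a point of $L^{-1}(c)$.

\medskip
\emph{Closing the orbit.} Let $\lambda_0=e^{\sigma_0}\in W$ be such that the harmonic function $\sigma\mapsto G(L(ye^\sigma))$ has non-zero gradient at $\sigma_0$. Such parameters are dense in $W$. On a small disc around $\sigma_0$, and for large $j$, let $Q_j(\sigma)$ be a branch of the logarithm of
\[ L(v_je^\sigma)=P^{n_j}(L(y_je^\sigma)) \]
with $|\im Q_j(\sigma_0)|\leq\pi$. Then $d^{-n_j}Q_j$ converges locally uniformly to a function $Q$ with $\re Q(\sigma)=G(L(ye^\sigma))>0$ and $Q'(\sigma_0)\neq0$.

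Choose $\omega_j\in L^{-1}(c)$, and a value of its logarithm, such that $\log\omega_j=d^{n_j}Q(\sigma_0)+O(1)$. In particular, $\omega_j\to\infty$. The functions
\[ d^{-n_j}\bigl(\sigma+Q_j(\sigma)-j\log\rho-\log\omega_j\bigr) \]
converge to $Q-Q(\sigma_0)$. By Hurwitz's theorem, they have zeros $\sigma_j\to\sigma_0$. Thus
\begin{equation}\label{eq:closing}
 \exp\bigl(\sigma_j+Q_j(\sigma_j)\bigr)=\rho^j\omega_j .
\end{equation}
Moreover, $q_j:=Q_j'(\sigma_j)\to\infty$ and, as $\xi\to0$, uniformly in $j$,
\begin{equation}\label{eq:Q}
 Q_j(\sigma_j+\xi)=Q_j(\sigma_j)+q_j\xi\,(1+O(\xi)).
\end{equation}

\medskip
\emph{Rescaling.} Let $\phi_j\colon\Delta\to\C$ be the branch of $L^{-1}$ with $\phi_j(c)=\omega_j$, and set $b_j:=\omega_j/\phi_j'(c)$. The map $\phi_j$ omits $0$, because $L(0)\in J(P)$. So $|b_j|\geq\eps/4$ by Koebe's $1/4$-theorem. The function $b_j\log(\phi_j/\omega_j)$ is univalent on $\Delta$, and has value $0$ and derivative $1$ at $c$. Its inverse is therefore defined on $D(0,\eps/4)$ and takes values in $\Delta$. It follows that, as $\xi\to0$, uniformly in $j$,
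\begin{equation}\label{eq:phi}
 \omega_j\exp(\xi/b_j)=\phi_j\bigl(c+\xi+O(\xi^2)\bigr).
\end{equation}

Choose $\gamma_j$ with $\gamma_j^{1-\nu}=\alpha_jb_jq_j$, and set $\tau_j:=\alpha_j\gamma_j^\nu=\gamma_j/(b_jq_j)$. Both $\gamma_j$ and $\tau_j$ tend to zero. Define
\[ \lambda_j:=\exp(\sigma_j+a\tau_j),\qquad H_j(\zeta):=\rho^j\phi_j(c+\gamma_j\zeta)\quad(|\zeta|<\eps/|\gamma_j|). \]
Then $\lambda_j\to\lambda_0$. In what follows, $o(1)$ denotes terms that tend to zero locally uniformly in $\zeta$ as $j\to\infty$. By Koebe's theorem, $H_j(\zeta)=\rho^j\omega_j(1+o(1))\to\infty$. By \eqref{eq:schroeder} and \eqref{eq:critical},
\[ F_{\lambda_j}(H_j(\zeta))=\lambda_jP^j(c+\gamma_j\zeta)=v_j\exp\bigl(\sigma_j+\tau_j(\zeta^\nu+a+o(1))\bigr), \]
which also tends to infinity. We apply $F_{\lambda_j}$ once more, and use \eqref{eq:Q}, \eqref{eq:closing} and \eqref{eq:phi} in turn. Since $a\tau_j=o(q_j\tau_j)$, we obtain
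\begin{align*}
 F_{\lambda_j}^2(H_j(\zeta))&=\exp\bigl(\sigma_j+a\tau_j+Q_j(\sigma_j)+q_j\tau_j(\zeta^\nu+a+o(1))\bigr)\\
 &=\rho^j\omega_j\exp\Bigl(\frac{\gamma_j}{b_j}\bigl(\zeta^\nu+a+o(1)\bigr)\Bigr)\\
 &=H_j\bigl(\zeta^\nu+a+o(1)\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disconnected}]
Let $W$ and $\nu$ be as in Proposition~\ref{prop:renorm}. For $N\geq1$, let $W_N$ be the set of $\lambda\in W$ for which $F_\lambda$ has a hyperbolic set in $\{|z|>N\}$ of dimension greater than $2-1/N$. By Lemma~\ref{lem:persist}, $W_N$ is open.

By Theorem~\ref{thm:shishikura}, there is $a\in\C$ such that $\zeta^\nu+a$ has a hyperbolic set $K$ with $\dim K>2-1/N$. Let $\lambda_0$, $\lambda_j$ and $H_j$ be as in Proposition~\ref{prop:renorm}. By Lemma~\ref{lem:persist}, for large $j$ the map $H_j^{-1}\circ F_{\lambda_j}^2\circ H_j$ has a hyperbolic set $K_j$ close to $K$, with $\dim K_j>2-1/N$. Then
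\[ H_j(K_j)\cup F_{\lambda_j}(H_j(K_j)) \]
is a hyperbolic set for $F_{\lambda_j}$, and it lies in $\{|z|>N\}$ when $j$ is large. So $\lambda_j\in W_N$ for large $j$, which shows that $W_N$ is dense in $W$.

Hence $\bigcap_NW_N$ is residual in $W$. Every $\lambda$ in this set satisfies $\edim(L_\lambda)=\edim(F_\lambda)=2$.
\end{proof}

\end{document}
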